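# The Sample Complexity of Closeness Testing for Multidimensional Histograms

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the exponents in the sample complexity of testing whether two unknown $k$-histograms on $\mathbb R^d$ are equal or $\varepsilon$-far in $L^1$. In every fixed dimension the complexity is $N^{1+o(1)}$, where
$$N(k,\varepsilon)=\min\Big\{\frac{k^{4/5}}{\varepsilon^{6/5}},\ \frac{k^{5/6}}{\varepsilon}\Big\}+\frac{k^{1/2}}{\varepsilon^{2}}.$$
The two histograms may have different unknown partitions. The regime $k^{5/6}/\varepsilon$ is new even on the line. We also show that closeness testing of arbitrary planar distributions in $\mathcal A_k$ distance has complexity $\tilde\Theta(k^{6/7}/\varepsilon^{8/7}+k^{1/2}/\varepsilon^2)$. This answers the planar case of a question of Diakonikolas, Kane and Liu.

## 1. Introduction

A *box* is a product of $d$ intervals. A *$k$-mixture* is a mixture of uniform distributions on at most $k$ bounded boxes. It is a *$k$-histogram* if the boxes are disjoint. Two histograms have a *common partition* if they use the same boxes. Histograms on a discrete grid are included, by spreading each grid point over a unit cube.

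A closeness tester receives samples from unknown distributions $p,q$. With probability at least $2/3$, it must accept if $p=q$ and reject if their distance is at least $\varepsilon$. For mixtures the distance is $\|p-q\|_1$. For arbitrary distributions we use
$$\|p-q\|_{\mathcal A_k}=\sup\Big\{\sum_{j=1}^k|p(R_j)-q(R_j)|:\ R_1,\dots,R_k\text{ disjoint boxes}\Big\}.$$
Throughout, $d$ is fixed, $k\ge2$ and $0<\varepsilon\le1/5$. Constants may depend on $d$, and a tilde hides powers of $\log(k/\varepsilon)$.

### Previous results

**One dimension.** Diakonikolas, Kane and Nikishkin [DKN15] gave a tester using $O(k^{4/5}/\varepsilon^{6/5}+k^{1/2}/\varepsilon^2)$ samples. In [DKN17] they proved a lower bound of order $m=k^{4/5}/\varepsilon^{6/5}$ on large domains, for histograms with $O(k+m)$ pieces. This matches the upper bound for $k$-histograms while $m=O(k)$.

**Higher dimensions.** When one histogram is known, the complexity is $\tilde\Theta(k^{1/2}/\varepsilon^2)$ [DKP19]. For two unknown distributions in $\mathcal A_k$ distance and $d\ge2$, Diakonikolas, Kane and Liu [DKL24] proved the bounds
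$$\tilde O(k^{6/7}/\varepsilon^{\alpha_d}),\quad \alpha_d=O(d^22^{2^{d+1}}),\qquad\text{and}\qquad \Omega(\min\{k^{6/7}/\varepsilon^{8/7},k\}).$$
They asked for the correct dependence on $\varepsilon$. Their upper bound is still the one used in recent work [BDF26].

It is also the best previous bound sublinear in $k$ for histograms with a common partition. For different partitions, the common refinement can have $k^2$ pieces. In that case the best previous bound I know is $\tilde O(k/\varepsilon^2)$, obtained by learning [DLS18].

### New results

**Theorem 1.** Fix $d\ge1$ and write $N=N(k,\varepsilon)$.

(a) Testing closeness of $k$-histograms requires $\Omega(N)$ samples, even with a common partition.

(b) For every $\gamma>0$, closeness of two arbitrary $k$-mixtures can be tested with $O_\gamma(N^{1+\gamma})$ samples.

(c) For $k$-histograms with a common partition, and for all $k$-mixtures when $d=1$, $\tilde O(N)$ samples suffice.

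(d) For two arbitrary $k$-histograms, $k^{4/5}(\log(k)/\varepsilon)^{O(d)}$ samples suffice.

Thus the complexity is $\tilde\Theta(k^{4/5})$ for constant $\varepsilon$. The jump in the exponent from $4/5$ to $6/7$ that occurs for $\mathcal A_k$ distance does not occur for histograms. There are three regimes:

| Range of $\varepsilon$ | Order of $N$ |
|---|---|
| $\varepsilon\ge k^{-1/6}$ | $k^{4/5}/\varepsilon^{6/5}$ |
| $k^{-1/3}\le\varepsilon\le k^{-1/6}$ | $k^{5/6}/\varepsilon$ |
| $\varepsilon\le k^{-1/3}$ | $k^{1/2}/\varepsilon^2$ |

Even for $d=1$, this improves on [DKN15] for histograms when $\varepsilon=k^{-a}$ with $1/6<a<3/8$.

**Theorem 2.** Closeness of arbitrary distributions on $\mathbb R^d$ in $\mathcal A_k$ distance can be tested with $\tilde O(N_d(k,\varepsilon))$ samples, where
$$N_d(k,\varepsilon)=k^{\frac{2d+2}{2d+3}}\varepsilon^{-\frac{2d+4}{2d+3}}+k^{1/2}\varepsilon^{-2}.$$
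For $d=2$ this is optimal up to logarithms for all $k$ and $\varepsilon$: $\Omega(k^{6/7}/\varepsilon^{8/7}+k^{1/2}/\varepsilon^2)$ samples are necessary.

All our testers run in time polynomial in their sample size. Two questions remain open: whether the loss in Theorem 1(b) can be made polylogarithmic, and the optimal dependence on $\varepsilon$ for $\mathcal A_k$ distance when $d\ge3$.

### Method and credit

The tester is built on the key idea of [DKN17]. Merge adjacent bins repeatedly, and at each scale use an $\ell_2$ test to detect a discrepancy carried by few bins, treating light bins separately. As in [DKP19, DKL24], we merge in each coordinate. As in [DKL24], the initial grid comes from samples.

The analysis in [DKL24] needs two samples in a box to expose its discrepancy. We show that for mixtures one sample is enough. For different partitions, this combines the classical sparsity of Haar expansions of boxes with a density-increment argument. The bound $k^{5/6}/\varepsilon$ comes from a further step, which uses the uniformity of heavy components to remove their contribution to the noise.

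The lower bounds use the noise bins and random exponential stretching of [DKN17]. The planar gadget and the doubly exponential stretch follow [DKL24].

## 2. The tester

Write $\mu=(p+q)/2$ and $\nu=p-q$, so that $|\nu|\le2\mu$. Let $\mu_i$ be the $i$-th marginal of $\mu$.

We assume the marginals have no atoms, and we ignore boundaries of boxes. This is automatic for mixtures. For Theorem 2, replace each coordinate $z_i$ by $\mu_i((-\infty,z_i))+U_i\mu_i(\{z_i\})$, with $U_i$ independent and uniform on $[0,1]$. This does not decrease the $\mathcal A_k$ distance, and it preserves equality. The tester for Theorem 2 only compares coordinates, so it can be simulated by ordering the pairs $(z_i,U_i)$ lexicographically.

The tester has two parameters. The first, $m$, is a sufficiently large power of two, and we put $L=\log_2m$. The second is $u=\min(m,k)$ for mixtures and $u=m$ for arbitrary distributions.

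### 2.1 A discrete test

The following combines the statistic of [CDVV14] with the bin splitting of [DK16].

**Lemma 3.** Let $p,q$ be distributions on a finite set, let $1\le M\le m$, and suppose $\sum_j\mu(j)\min\{\mu(j),1/M\}\le b^2$. There is a test $T(M,b)$ using $O(m)$ samples in expectation that, with probability at least $3/4$, accepts if $p=q$ and rejects if
$$S:=\sum_j\frac{\nu(j)^2}{1+M\mu(j)}\ge\frac{10^5\,b}{m}.$$

*Proof.* Draw $\mathrm{Poi}(M)$ samples from $\mu$. Split bin $j$ into $a_j$ equal parts, where $a_j-1$ is the number of these samples in it. Call the split vectors $\mu',\nu'$.

Since $\mathbb E[1/a_j]\le\min\{1,1/(M\mu(j))\}$, we have $\mathbb E\|\mu'\|_2^2\le b^2$. By Cauchy–Schwarz,
$$S^2\le\|\nu'\|_2^2\sum_j\frac{\nu(j)^2a_j}{(1+M\mu(j))^2},$$
and the last sum has mean $S$. So with probability at least $0.9$, both $\|\mu'\|_2^2\le20b^2$ and $\|\nu'\|_2^2\ge S/20$. Condition on such a splitting.

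Draw $\mathrm{Poi}(m)$ samples from each split distribution, with counts $X_j,Y_j$. Let $Z=\sum_j[(X_j-Y_j)^2-X_j-Y_j]$. The Poisson moment formulas give $\mathbb EZ=m^2\|\nu'\|_2^2$ and
$$\operatorname{Var}Z=8m^2\|\mu'\|_2^2+8m^3\sum_j\mu'(j)\nu'(j)^2\le160m^2b^2+36\,mb\,\mathbb EZ.$$
Reject if $Z>100mb$. Chebyshev's inequality bounds the conditional error by $0.03$ in both cases. ∎

The hypothesis of the lemma always holds with $b=M^{-1/2}$.

### 2.2 Grids

A *grid* is a finite set of cut points in each coordinate, including $\pm\infty$. An interval between consecutive cuts is *elementary*. A *grid box* is a box whose sides end at cuts. A grid is *fine for $\mu$* if, in every coordinate $i$,
$$\Big(\sum_{I\text{ elementary}}\mu_i(I)^2\Big)^{1/2}\le\frac{3\sqrt u}{m}.$$
Adding cuts preserves fineness.

To construct the *base grid*, draw $\lceil10m\ln m\rceil$ points from $\mu$ and cut at their coordinates. If $u<m$, then for each pair $a,b$ of sampled values in the same coordinate, also cut at
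$$a+j(b-a)/m^2\qquad(j\in\mathbb Z,\ |j|\le m^5).$$

**Lemma 4.** With probability $1-O(1/m)$, the base grid is fine for every distribution within $L^1$ distance $1/(2m)$ of $\mu$.

*Proof.* It suffices to prove the bound $2.5\sqrt u/m$ for $\mu$ itself. Divide each marginal into $2m$ intervals of equal mass. Each is missed by the sample with probability at most $m^{-5}$. If none is missed, every elementary interval has mass at most $1/m$. This settles the case $u=m$.

Now let $u=k<m$, so that $\mu$ is a $2k$-mixture. Call a component *heavy* if its weight is at least $1/m$. There are at most $m$ heavy components. With probability $1-O(m^{-2})$, each receives at least two points, and its first two points differ in every coordinate by at least $m^{-3}$ times the side length.

The additional cuts then divide each side of each heavy component into pieces of relative length at most $m^{-2}$. So the heavy part of $\mu_i$ has $\ell_2$ norm at most $1/m$ on the elementary intervals. The remaining part has total mass at most $2k/m$, and mass at most $1/m$ in each interval. Its $\ell_2$ norm is therefore at most $\sqrt{2k}/m$. The two norms sum to at most $2.5\sqrt k/m$. ∎

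In each coordinate, the elementary intervals form level $0$. Level $\ell+1$ is obtained by merging consecutive pairs of level-$\ell$ intervals, keeping any unpaired last interval. Choosing one level per coordinate gives a product partition, whose members we call *cells*. The partition is *thin* if some chosen level is $0$.

A grid with at most $m^8$ cuts per coordinate has $O(L^d)$ such partitions. Dyadic decomposition of each side gives the following property.

> **(G)** Every grid box is a disjoint union of $O(L^d)$ cells. If one of its sides is elementary, these cells have that same side and belong to thin partitions.

### 2.3 The algorithm

Construct the base grid. Then perform $L$ independent rounds of the following.

1. Draw $\mathrm{Poi}(m)$ points from $\mu$, called *anchors*. Skip the round if there are more than $m^2$. Otherwise add their coordinates to a copy of the base grid.
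2. On every partition of this grid, run $T(M,M^{-1/2})$ for $M=1,2,4,\dots,m$.
3. On every thin partition, also run $T(1,3\sqrt u/m)$.

Amplify each test to error $1/m$ by majority vote, and reject if any amplified test rejects.

The expected number of samples is $O(mL^{d+3})$. Stopping at $100$ times this bound adds at most $0.01$ to the error. If $p=q$ and the base grid is fine, Lemma 3 applies to every test, so the algorithm accepts with high probability. It remains to prove soundness.

## 3. Witnesses

Let $\langle a,x\rangle$ denote the box with opposite corners $a$ and $x$. Inclusion–exclusion gives, for all $a\in[-\infty,\infty]^d$ and $y,z\in\mathbb R^d$,
$$|\nu\langle y,z\rangle|\le\sum_{x\text{ a corner of }\langle y,z\rangle}|\nu\langle a,x\rangle|.\tag{1}$$

The next definition says that $h$ samples can expose a discrepancy in a box.

**Definition.** Let $h\in\{1,d\}$. A box $B$ is an *$(h,c)$-witness of strength $t>0$* if there are probability measures $\pi_1,\dots,\pi_h$ on $B$ such that $t(\pi_1+\dots+\pi_h)\le\mu$ and
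$$\Pr\big[|\nu\langle a,x\rangle|\ge t\big]\ge c\qquad\text{for every }a\in[-\infty,\infty]^d.\tag{2}$$
Here the *probe* $x$ is formed from independent points $X^j\sim\pi_j$. It is $X^1$ if $h=1$, and $(X^1_1,\dots,X^d_d)$ if $h=d$.

A witness of strength $t$ also has every smaller strength. Put $\Lambda=L^{4d+3}$.

**Proposition 5.** Fix a base grid that is fine for $\mu$. Suppose there are at most $n$ disjoint $(h,c)$-witnesses of total strength at least $\eta$, where $\eta\le1$, and that
$$m\ge\Lambda\big(n^{2/3}\eta^{-4/3}+n^{1/2}\eta^{-2}\big),\qquad (m\eta)^{h+2}\ge\Lambda n^{h+1}\sqrt u.\tag{3}$$
If $m\ge m_0(d,c)$, the algorithm rejects with probability at least $0.9$.

*Proof.* Implicit constants here may depend on $c$. We show that in one round, with probability $\Omega(1)$, some test meets the rejection condition of Lemma 3. This suffices, because there are $L$ rounds and each is skipped with probability at most $1/m$.

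Sort the strengths as $t_1\ge t_2\ge\cdots$. Then $\max_s st_s\ge\eta/(1+\ln n)$, and $n\le m^2$ by (3). So we can keep $s\le n$ witnesses of a common strength $t$, with $st=\Omega(\eta/L)$.

Let $\beta=\min(1,mt)$. The anchors form a Poisson process of intensity $m\mu$. Split it into independent processes: one of intensity $\beta\pi_j$ for each witness $B$ and each of its measures $\pi_j$, and a remainder. Say that the points of these $h$ processes are *assigned* to $B$.

Let $I_B$ be the event that each of the $h$ processes has exactly one point. These events are independent and have probability
$$\omega=(\beta e^{-\beta})^h\ge(\beta/3)^h.$$
Generate the points $X^j$ for $B$ in advance, and use them as the assigned anchors when $I_B$ occurs. Let $\Gamma_B$ be the grid without the anchors assigned to $B$. Then $\Gamma_B$, the probe $x$ and $I_B$ are independent.

Let $a_i$ be the first cut of $\Gamma_B$ at or above the lower endpoint of the $i$-th side of $B$. We decompose $\langle a,x\rangle$ into a *core* and at most $d$ *slivers*.

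- If $x_i<a_i$ for some $i$, the core is empty and the whole box is one sliver.
- Otherwise let $g_i$ be the last cut of $\Gamma_B$ below $x_i$. The core is $\langle a,g\rangle\subseteq B$. The rest splits into $d$ slivers, the $i$-th having side $(g_i,x_i)$.

The core is always a grid box. Each sliver has a side with endpoint $x_i$ and no cut of $\Gamma_B$ in its interior. So on $I_B$, a sliver is a union of at most $h$ grid boxes, each having an elementary side that ends at a coordinate of an anchor assigned to $B$. Call such grid boxes *attached* to $B$.

Since $a$ is independent of $x$, condition (2) shows that each witness is of at least one of two types:

1. With probability at least $c/2$, its core has discrepancy $|\nu(\cdot)|\ge t/2$.
2. With probability at least $c\omega/2$, the event $I_B$ occurs and an attached box has discrepancy at least $t/(2dh)$.

*Case 1: at least $s/2$ witnesses have type 1.* The number of cores with discrepancy at least $t/2$ is at most $s$ and has mean at least $cs/4$. So it is at least $cs/8$ with probability at least $c/8$.

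At most $cs/16$ witnesses have $\mu(B)>16/(cs)$. By (G), we obtain $\Omega(s)$ distinct cells, each with mass $O(1/s)$ and discrepancy $\Omega(t/L^d)$. One partition contains an $\Omega(L^{-d})$ fraction of them.

Let $M$ be the largest power of two not exceeding $\min(m,s)$. For that partition, $S=\Omega(st^2/L^{3d})$. The first inequality of (3) gives
$$m\sqrt M\,st^2=\Omega\Big(L^{-2}\min\Big\{\frac{m^{3/2}\eta^2}{n},\frac{m\eta^2}{\sqrt n}\Big\}\Big)=\Omega(\Lambda/L^2).$$
Hence $S\ge10^5/(m\sqrt M)$ for large $m$, as step 2 requires.

*Case 2: at least $s/2$ witnesses have type 2.* We first claim that
$$m^2s\beta^ht^2=\Omega(L^{3d+1}\sqrt u).\tag{4}$$
If $\beta=mt$, the left side is $(mst)^{h+2}/s^{h+1}$, and the second inequality of (3) applies. If $\beta=1$, it is $(mst)^2/s$, and the first inequality applies because $u\le m$. We also have $s\beta^h\ge1$. This is trivial if $\beta=1$ and follows from (4) if $mt<1$.

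Let $Y$ count the witnesses for which the type 2 event occurs. Then $\mathbb EY\ge cs\omega/4$. Since $Y\le\sum_B1_{I_B}$,
$$\mathbb EY^2\le(s\omega)^2+s\omega=O((s\omega)^2).$$
By the Paley–Zygmund inequality, $Y=\Omega(s\beta^h)$ with probability $\Omega(1)$.

By (G), each of these $Y$ witnesses has an attached cell, in a thin partition, with discrepancy $\Omega(t/L^d)$. Anchors almost surely have distinct coordinates, so a cell is attached to at most $2d$ witnesses. Hence some thin partition has $S=\Omega(s\beta^ht^2/L^{3d})$ for $M=1$. By (4), this is $\Omega(L\sqrt u/m^2)$, which meets the condition for step 3 when $m$ is large. ∎

If $\eta\le n^{-1/4}$ then $n^{2/3}\eta^{-4/3}\le n^{1/2}\eta^{-2}$. Otherwise $n^{2/3}\eta^{-4/3}\le n^{3/4}/\eta$. Substitution now shows that (3) holds in each of these situations:
$$h=1,\quad u=\min(m,k),\quad n\ge k,\quad m\ge2\Lambda N(n,\eta);\tag{5}$$
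$$h=d,\quad u=m,\quad m\ge2\Lambda N_d(n,\eta).\tag{6}$$

## 4. Two direct applications

Inequality (1) gives the following *corner principle*. Suppose a random box always has discrepancy at least $w$, and a uniformly chosen corner of it has the law of the probe. Then (2) holds with $c=2^{-d}$ for every $t\le2^{-d}w$.

**Proof of Theorem 1(c).** Let $R$ be a box of the common partition, and let $w=|\nu(R)|$. Let $\pi_1$ be uniform on $R$, so that $(w/2)\pi_1\le\mu$.

Choose $y$ uniformly in $R$. Obtain $z$ by shifting each coordinate of $y$ cyclically by half the side length. Every corner of $\langle y,z\rangle$ is uniform in $R$, and $|\nu\langle y,z\rangle|=2^{-d}w$. Thus $R$ is a $(1,2^{-d})$-witness of strength $4^{-d}w$.

The total strength is at least $4^{-d}\varepsilon$. Apply Lemma 4 and Proposition 5, using (5). On the line, any two $k$-mixtures have a common partition with at most $4k$ pieces. ∎

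**Proof of the upper bound in Theorem 2.** Let $R$ be any box with $w=|\nu(R)|>0$, so that $\mu(R)\ge w/2$. In each direction $i$, take the lowest and highest slabs of $R$ of $\mu$-mass $w/(8d)$. Let $\pi_i$ be $\mu$ conditioned on their union. Then $\sum_i\pi_i\le(4d^2/w)\mu$.

Independently, let $y_i$ and $z_i$ be the $i$-th coordinates of $\mu$-random points in these two slabs. The box $\langle y,z\rangle$ omits at most $w/4$ of the $\mu$-mass of $R$, so its discrepancy is at least $w/2$. By the corner principle, $R$ is a $(d,2^{-d})$-witness of strength $w/(2^{d+1}d^2)$.

So $\|p-q\|_{\mathcal A_k}\ge\varepsilon$ gives at most $k$ disjoint witnesses of total strength $\Omega(\varepsilon)$. Apply Lemma 4 and Proposition 5, using (6). ∎

## 5. Different partitions

With different partitions, there may be no small family of boxes on which $\nu$ has constant density and which carries much of the distance. We replace constancy by a reverse Hölder inequality.

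### 5.1 Reverse Hölder boxes are witnesses

**Lemma 6.** Let $1<r\le2$ and $0<\alpha\le1$. Let $\lambda$ be a product probability measure with positive density on a box $B$. Suppose that $\nu=f\lambda$ on $B$ and
$$|\nu(B)|\ge\alpha\|f\|_{L^r(\lambda)}>0.$$
Then $B$ is a $(1,c)$-witness of strength $c|\nu(B)|$, where $c=c(d,r,\alpha)>0$.

*Proof.* Use the marginal distribution functions to identify $(B,\lambda)$ with the unit cube under Lebesgue measure. Put $g=f/\nu(B)$ and $V=1+\alpha^{-r}$, and define
$$\kappa=(2V)^{-r/(r-1)},\qquad\sigma=\kappa^{2^d}/(4d).$$
Choose an integer $J>2/\sigma$ so large that
$$\tfrac12(\sigma-2/J)^d-V(2d/J)^{1-1/r}\ge\sigma^d/4.\tag{7}$$
The *children* of a cube are its $J^d$ congruent subcubes.

*Step 1: find a cube on which $g$ is evenly spread.* For a cube $Q$, let
$$\rho(Q)=\frac{(\operatorname{avg}_Qg)_+^r}{1+\operatorname{avg}_Q|g|^r}\le1.$$
The unit cube has $\rho\ge1/V$.

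Suppose $\rho(Q)>0$ and some child has $g$-average less than half that of $Q$. The ratios $v$ of the children's averages to that of $Q$ have mean $1$. The function $\phi(v)=v_+^r-1-r(v-1)$ is nonnegative, and it is at least $\phi(1/2)>0$ for $v\le1/2$.

So the children's numerators in $\rho$ have mean at least $1+\zeta$ times the numerator for $Q$, where $\zeta=\phi(1/2)J^{-d}$. Their denominators have mean equal to the denominator for $Q$. Hence some child has $\rho\ge(1+\zeta)\rho(Q)$.

Start from the unit cube and pass to such a child as long as the supposition holds. This stops within $\ln V/\ln(1+\zeta)$ steps. The final cube $Q$ has volume $\Omega(1)$ and $\operatorname{avg}_Qg\ge1/V$, so $|\nu(Q)|=\Omega(|\nu(B)|)$. The constants depend only on $d,r,\alpha$.

Rescale $Q$ to the unit cube and put $\bar g=g/\operatorname{avg}_Qg$. Then $\int\bar g=1$, $\|\bar g\|_r\le V$, and $\bar g$ has average at least $1/2$ on every child.

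*Step 2: large subboxes have large discrepancy.* Consider a subbox of $Q$ with all sides at least $\sigma$. The children inside it have total volume at least $(\sigma-2/J)^d$. The rest of it has volume at most $2d/J$. By Hölder's inequality and (7), its discrepancy is at least $\sigma^d|\nu(Q)|/4$.

*Step 3: choose the probe.* Let $E=\{\bar g\ge1/2\}\subseteq Q$. Since
$$1/2\le\int_E\bar g\le V|E|^{1-1/r},$$
we have $|E|\ge\kappa$. Let $\pi_1$ be uniform on $E$. From $\mu\ge|\nu|/2$ we get $\mu\ge(\kappa|\nu(Q)|/4)\,\pi_1$.

Let $y,z$ be independent and uniform in $Q$. Applying Cauchy–Schwarz once per coordinate shows that all $2^d$ corners of $\langle y,z\rangle$ lie in $E$ with probability at least $\kappa^{2^d}$. Some side is shorter than $\sigma$ with probability at most $2d\sigma=\kappa^{2^d}/2$.

Fix $a$. By (1) and Step 2, with probability at least $2^{-d-1}\kappa^{2^d}$, a random corner $x$ lies in $E$ and satisfies
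$$|\nu\langle a,x\rangle|\ge2^{-d-2}\sigma^d|\nu(Q)|.$$
This corner is uniform in $Q$. Conditioning on $x\in E$ gives it law $\pi_1$ and can only increase that probability. ∎

### 5.2 A reference measure

The constructions in the rest of this section are used only in the analysis.

Let $p,q$ be $k$-mixtures with $\|p-q\|_1\ge\varepsilon$, and let $m\ge N(k,\varepsilon)$ be large. In particular $k\le m^2$ and $\varepsilon\ge1/m$. Take integers $K\ge2$ and $D=O(\log m)$ with $K^D\ge4k$.

In each coordinate, the endpoints of the component boxes divide a bounded interval into fewer than $4k$ pieces. Subdivide these into exactly $K^D$ pieces, and make them the leaves, in order, of a complete $K$-ary tree of intervals. A *tree box* is a product of nodes, and its *shape* is the vector of their depths. Each component box is a disjoint union of at most $(2DK)^d$ tree boxes. Thus $p$ and $q$ are mixtures of uniform distributions on at most $k(2DK)^d$ tree boxes each.

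Their densities can range over arbitrarily many scales, so we regularize them. Define $\lambda_i$ by a random descent of the $i$-th tree. At each node, with probability $m^{-2}$ choose a uniformly random child. Otherwise choose a child with probability proportional to its length. At a leaf, choose a uniform point. Put $\lambda=\bigotimes_i\lambda_i$ and $H=(Km^2)^{dD}$.

Every tree box $B$ has $\lambda(B)\ge1/H$. Coupling the descents shows that $\lambda(\cdot\mid B)$ is within total variation distance $dD/m^2$ of the uniform distribution on $B$. Replace each uniform component by the corresponding $\lambda(\cdot\mid B)$, obtaining $\tilde p,\tilde q$. For large $m$:

- $\|\tilde p-\tilde q\|_1\ge\varepsilon/2$, and both densities with respect to $\lambda$ lie in $[0,H]$.
- By Lemma 4, the base grid built from $p,q$ is fine for $(\tilde p+\tilde q)/2$ with probability $1-O(1/m)$.
- Running the rounds on $\tilde p,\tilde q$ instead of $p,q$ changes the rejection probability by $O(L^{d+4}/m)$.

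It therefore suffices to find witnesses for $\tilde p,\tilde q$. We drop the tildes, write $\nu=f\lambda$, and put $f_B=\nu(B)/\lambda(B)$.

### 5.3 Finding reverse Hölder boxes

Set
$$A=(2D+2)^d,\qquad n=2kA(2DK^2)^d,\qquad\alpha=A^{-3}/2.$$

**Lemma 7.** For every $r\in(1,2]$ there are at most $n$ disjoint tree boxes $B$ such that
$$|f_B|\ge\alpha\|f\|_{L^r(\lambda(\cdot\mid B))}>0\quad\text{for each }B,\qquad\sum_B|\nu(B)|\ge\alpha H^{1-r}(\varepsilon/2)^r.$$

*Proof.* Let $E^i_j$ be the operator that averages in coordinate $i$, with respect to $\lambda_i$, over nodes of depth $j$. Put $E^i_{-1}=0$. Since $f$ is constant on products of leaves, it has the Haar expansion
$$f=\sum_{\mathbf j\in\{0,\dots,D\}^d}\Delta_{\mathbf j}f,\qquad\Delta_{\mathbf j}=\prod_{i=1}^d(E^i_{j_i}-E^i_{j_i-1}).$$

For a node $I$, the function $(E^i_j-E^i_{j-1})1_I$ vanishes if $j$ exceeds the depth of $I$. Otherwise it is supported on the ancestor of $I$ at depth $\max(j-1,0)$, and hence on at most $K$ nodes of depth $j$.

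Now $f$ is a linear combination of at most $2k(2DK)^d$ indicators of tree boxes. So $\Delta_{\mathbf j}f$ is supported on at most $2k(2DK^2)^d$ boxes of shape $\mathbf j$. On each such box it is a signed sum of the averages $f_B$ over at most $2^d$ tree boxes $B$ containing that box.

Let $\mathcal F$ consist of all these boxes $B$, over all $\mathbf j$. Then $|\mathcal F|\le n$ and, with an empty maximum read as zero,
$$|f(z)|\le A\max_{B\in\mathcal F:\ z\in B}|f_B|.$$
Raising to the power $r$ and integrating gives $\|f\|_r^r\le A^2\sum_{B\in\mathcal F}\lambda(B)|f_B|^r$. There are at most $A$ shapes, so the boxes of some one shape satisfy
$$\sum_B\lambda(B)|f_B|^r\ge2\alpha\|f\|_r^r.$$

These boxes are disjoint. Discard those with $\lambda(B)|f_B|^r\le\alpha\int_B|f|^r\,d\lambda$. This removes at most $\alpha\|f\|_r^r$ from the sum. The remaining boxes satisfy the first claim, because $\alpha^{1/r}\ge\alpha$. The second claim follows from $|f_B|\le H$ and $\|f\|_r\ge\|f\|_1\ge\varepsilon/2$. ∎

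**Proof of Theorem 1(b).** Assume $\gamma\le1$ and put $\xi=\gamma/8$. Let $m$ be the least power of two above $CN^{1+\gamma}$, where $C=C(d,\gamma)$ is large. Then $N\le m^{1-4\xi}$. Choose
$$D=\lceil4d/\xi\rceil,\qquad K=\lceil(4k)^{1/D}\rceil,\qquad r=1+\frac{\xi}{5dD+1}.$$
The parameters $D,r,\alpha$ depend only on $d$ and $\gamma$. Also $n=O(k^{1+2d/D})=O(km^\xi)$ and $H\le m^{5dD}$.

Lemmas 6 and 7 give at most $n$ disjoint $(1,c)$-witnesses, with $c=c(d,\gamma)$, of total strength
$$\eta=\Omega\big(\varepsilon(\varepsilon/H)^{r-1}\big)=\Omega(\varepsilon m^{-\xi}).$$
Therefore $N(n,\eta)=O(m^{3\xi}N)=O(m^{1-\xi})$. For large $C$, condition (5) holds, and Proposition 5 completes the proof. ∎

**Proof of Theorem 1(d).** Apply Section 5.2 with $K=2$ and $D=\lceil\log_24k\rceil$. Since $p$ came from a histogram, its $\lambda$-density $f_p$ is constant on each of at most $k(4D)^d$ disjoint tree boxes $R$, and zero elsewhere. The same holds for $f_q$, with boxes $R'$.

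For $x,y\ge0$ we have $(x-y)\ln\frac{1+x}{1+y}\ge\frac{2(x-y)^2}{2+x+y}$. Together with Cauchy–Schwarz, this gives
$$\frac{\varepsilon^2}{8}\le\int(f_p-f_q)\ln\frac{1+f_p}{1+f_q}\,d\lambda\le\ln(1+H)\Big(\sum_R\nu(R)_++\sum_{R'}(-\nu(R'))_+\Big).$$
Put $\delta=\varepsilon^2/(32\ln(1+H))=\Omega(\varepsilon^2/L^2)$. By symmetry, assume $\sum_R\nu(R)_+\ge2\delta$. The boxes with $\nu(R)\ge\delta p(R)$ then have total $p$-mass at least $\delta$.

In each side of such a box $R$, take the two end intervals of relative $\lambda_i$-mass $\delta/(4d)$. Draw $y_i$ and $z_i$ from them according to $\lambda_i$, all independently. The box $\langle y,z\rangle$ omits at most a $\delta/2$ fraction of $p(R)$, so $\nu\langle y,z\rangle\ge\delta p(R)/2$.

The law $\pi_1$ of a random corner satisfies $t\pi_1\le\mu$ for $t=\frac12(\delta/2d)^dp(R)$. By the corner principle, $R$ is a $(1,2^{-d})$-witness of strength $t$. The total strength is $\Omega(\delta^{d+1})$, so (5) holds for some $m=k^{4/5}(\log(k)/\varepsilon)^{O(d)}$. ∎

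## 6. Lower bounds

Distinguishing the uniform distribution on $k$ points from distributions $\varepsilon$-far from it takes $\Omega(\sqrt k/\varepsilon^2)$ samples [Pan08]. Replacing points by disjoint cubes gives this term in both theorems. It also lets us assume that $k$ is large.

We prove the remaining terms in dimension $h=1$ for Theorem 1(a) and $h=2$ for Theorem 2. Appending independent uniform coordinates extends them to higher dimensions.

### 6.1 A gadget that $h+1$ points cannot detect

Let $\sigma$ be uniform on $[-1,1]$ if $h=1$, and uniform on the curve $|z_1|+|z_2|=1$ if $h=2$. Put $\chi(z)=\operatorname{sign}(z_1\cdots z_h)$.

The *null gadget* is the pair $(\sigma,\sigma)$. The *alternative gadget* is $((1+\tau\chi)\sigma,(1-\tau\chi)\sigma)$, where $\tau$ is a single random sign. A *labelled point* consists of a fair label $\ell=\pm1$ and a sample from the corresponding member of the pair.

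**Lemma 8.** For $j\le h+1$ labelled points, the labels and the coordinatewise orderings have the same joint law under both gadgets.

*Proof.* Since $j\le3$, averaging over $\tau$ shows that the alternative has density
$$1+\sum_{i<i'}\ell_i\ell_{i'}\chi(z^i)\chi(z^{i'})$$
with respect to the null. We may assume $j\ge2$.

Under the null, condition on the labels and on the absolute values of all coordinates. The signs are independent and fair. In each coordinate, the sign of the point of smallest absolute value does not affect the ordering. These are $h$ different points, because $|z_1|+|z_2|=1$ when $h=2$.

Every pair $i,i'$ includes one of these points. Flipping its irrelevant sign negates the corresponding term and preserves the orderings. So each term has conditional mean zero given the labels and orderings. ∎

**Lemma 9.** There are random increasing maps $T_W:[-1,1]\to\mathbb R$, with range bounded in terms of $W$ and affine when $h=1$, with the following property. The images of any two strictly increasing $j$-tuples, $j\le h+1$, have total variation distance tending to $0$ as $W\to\infty$.

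*Proof.* It suffices to treat $j=h+1$. All the parameters below are independent and uniform on the stated intervals.

For $h=1$, let $T(v)=A+e^Sv$, with $S\in[0,W]$ and $A\in[0,e^{2W}]$. The image of $v_0<v_1$ is determined by
$$\big(\ln(Tv_1-Tv_0),\,Tv_0\big)=\big(S+\ln(v_1-v_0),\,A+e^Sv_0\big).$$
Each shift is negligible compared with the range of the shifted variable. So this pair is $o(1)$-close to $(S,A)$.

For $h=2$, let $T(v)=A+\exp(S+e^Rv)$, with $R\in[0,W]$, $S\in[0,e^{2W}]$ and $A\in[0,\exp(2e^{2W})]$. For $v_0<v_1<v_2$, put $g_i=Tv_i-Tv_0$. The image is determined by
$$\big(\ln\ln(g_2/g_1),\ \ln g_1,\ Tv_0\big).$$
The first entry equals
$$\psi(R)=\ln\ln\frac{\exp(e^R(v_2-v_0))-1}{\exp(e^R(v_1-v_0))-1}.$$
As $R\to\infty$, we have $\psi(R)-R\to\ln(v_2-v_1)$ and $\psi'(R)\to1$. Hence $\psi(R)$ is $o(1)$-close to $R$ in total variation.

Given $R$, the second entry is $S$ shifted by $O(e^W)$. Given $R$ and $S$, the third is $A$ shifted by at most $\exp(e^{2W}+e^W)$. So the triple is $o(1)$-close to $(R,S,A)$. ∎

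Apply an independent copy of $T_W$ to each coordinate of a gadget. By Lemma 9 and dominated convergence, the law of $j\le h+1$ stretched labelled points is determined, up to $o(1)$, by the law of their labels and orderings. By Lemma 8, the null and alternative laws are therefore $o(1)$-close.

### 6.2 The hard instances

Let $n=\lfloor k/8\rfloor$, and let $c>0$ be a small constant. Set
$$m=\big\lfloor c\min\{k^{4/5}\varepsilon^{-6/5},\,k^{5/6}\varepsilon^{-1}\}\big\rfloor,\quad u=\min(m,n)\qquad\text{if }h=1,$$
$$m=\big\lfloor ck^{6/7}\varepsilon^{-8/7}\big\rfloor,\quad u=m\qquad\text{if }h=2.$$
For $h=2$ we may assume $\varepsilon\ge1/k$, since otherwise $\sqrt k/\varepsilon^2$ dominates. In both cases $\theta:=10m\varepsilon/n\le1$.

We construct a pair of finite measures. Take $n+u$ disjoint cubes, each large enough to hold a stretched gadget, and fill them independently.

- With probability $u/(n+u)$, a cube is *noise*. It holds a stretched null gadget, with mass $1/m$ under each measure.
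- Otherwise it is *signal*. It holds a stretched gadget with mass $5\varepsilon/n$ under each measure. This gadget is null in the YES ensemble and alternative in the NO ensemble.

Add to both measures a uniform component of mass $1$ on a separate box. The two measures have the same total mass $Z\ge1$. Dividing by $Z$ gives $p,q$. In the YES ensemble, $p=q$.

With probability tending to $1$ as $k\to\infty$, there are between $n/2$ and $2n$ signal cubes and at most $2u$ noise cubes. In that event $Z\le5$. In the NO ensemble, each signal cube has unnormalized discrepancy $10\varepsilon/n$ on $2^h$ disjoint boxes. Using $\lceil n/2\rceil$ of these cubes gives $\|p-q\|_1\ge\|p-q\|_{\mathcal A_k}\ge\varepsilon$.

For $h=1$, the distributions are histograms on a common partition with at most $3(n+u)+1\le k$ intervals, counting the gaps. This is why $u$ is capped at $n$, and the cap produces the middle regime.

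Observe independent Poisson processes whose intensities are $m$ times the two unnormalized measures. Except with probability $o(1)$, these supply at least $m/2$ independent samples from each of $p$ and $q$. So it suffices to show that the observations under the two ensembles are close.

Let $P_0,P_1$ be the laws of the observation in one cube. Split the squared Hellinger distance $\int(\sqrt{dP_0}-\sqrt{dP_1})^2$ according to the number $j$ of observed points. By Section 6.1, the terms with $j\le h+1$ tend to $0$ as $W\to\infty$.

For $j\ge h+2$, convexity lets us fix the stretching maps. Let $U_j,V_j$ be the null and alternative laws of $j$ labelled points, so that $V_j\le2^jU_j$. On observations with $j$ points,
$$P_0\ge\frac{u}{n+u}\,\frac{e^{-2}2^j}{j!}\,U_j,\qquad P_1-P_0=\frac{n}{n+u}\,\frac{e^{-\theta}\theta^j}{j!}\,(V_j-U_j).$$
Since $\chi^2(V_j\|U_j)\le2^j$, the contribution of these observations is at most
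$$\int\frac{(dP_1-dP_0)^2}{dP_0}\le\frac{e^2n^2\theta^{2j}}{u(n+u)\,j!}.$$

Squared Hellinger distance is subadditive over the independent cubes. Taking $W$ large enough, the total is $O(n^2\theta^{2h+4}/u)$. This is
$$O\Big(\frac{m^5\varepsilon^6}{k^4}+\frac{m^6\varepsilon^6}{k^5}\Big)\quad\text{if }h=1,\qquad O\Big(\frac{m^7\varepsilon^8}{k^6}\Big)\quad\text{if }h=2.$$
Both are $O(c^5)$. For small $c$, the observations have total variation distance below $0.1$, so no tester with $m/2$ samples succeeds. This proves Theorem 1(a) and the lower bound in Theorem 2. ∎
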